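# A short proof of the Spice–Tsai theorem on Jordan decompositions and (co)adjoint quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spice and Tsai described the Jordan decompositions, closed orbits and invariants of the adjoint and coadjoint representations of a reductive group in every characteristic. We give a short proof of their theorem that treats both representations at once. It rests on the Bruhat decomposition. It uses neither geometric reductivity nor any previously known case of Chevalley restriction. It also proves their conjecture that a certain map of quotients is a universal homeomorphism.

## 1. Introduction

Let $G$ be a connected reductive group over an algebraically closed field $k$. Let $T$ be any maximal torus, with roots $\Phi$ and Weyl group $W$. Throughout, $V$ is either $\mathfrak g=\operatorname{Lie}G$ or its dual $\mathfrak g^*$. In both cases the weight decomposition is
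$$V=V_0\oplus\bigoplus_{\alpha\in\Phi}V_\alpha,\qquad \dim V_\alpha=1,$$
where $V_0$ is $\mathfrak t$ or $(\mathfrak g^*)^T=\mathfrak t^*$. Put $h_\alpha=d\alpha^\vee(1)\in\mathfrak t$. Each root defines a linear form $\ell_\alpha$ on $V_0$:
$$\ell_\alpha(s)=d\alpha(s)\ \text{ if }V=\mathfrak g,\qquad \ell_\alpha(s)=s(h_\alpha)\ \text{ if }V=\mathfrak g^*.$$
Set
$$V'=V_0\oplus\bigoplus_{\ell_\alpha\ne0}V_\alpha .$$
We write $Y/\!/G=\operatorname{Spec}k[Y]^G$. Semisimple elements and Jordan decompositions are recalled in §2.

**Theorem** (Spice–Tsai [ST, Theorem 1.1]).

**(i)** A $G$-orbit in $V$ is closed if and only if it consists of semisimple elements.

**(ii)** Every element of $V$ has a Jordan decomposition. In $\mathfrak g^*$ it need not be unique.

**(iii)** For $v\in V$, the closure of $Gv$ contains a unique closed orbit. That orbit contains the semisimple part of every Jordan decomposition of $v$.

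**(iv)** The closure of the constructible set of semisimple elements is $V'$. If $\operatorname{char}k\ne2$, then $V'=V$. If $\operatorname{char}k=2$, then $V'$ is as follows.

- For $V=\mathfrak g$, write $G=H\times\prod_i\mathrm{Sp}_{2n_i}$, where $H$ has no direct factor $\mathrm{Sp}_{2n}$ with $n\ge1$. Then $V'=\mathfrak h\oplus\bigoplus_i\mathfrak{so}_{2n_i}$, for canonical subspaces $\mathfrak{so}_{2n_i}\subset\mathfrak{sp}_{2n_i}$.
- For $V=\mathfrak g^*$, write $G=H\times\prod_i\mathrm{SO}_{2n_i+1}$, where $H$ has no direct factor $\mathrm{SO}_{2n+1}$ with $n\ge1$. Then $V'=\mathfrak h^*\oplus\bigoplus_i\mathfrak{so}_{2n_i}^*$, for canonical subspaces $\mathfrak{so}^*_{2n_i}\subset\mathfrak{so}^*_{2n_i+1}$.

**(v)** The natural map $V_0/\!/W\to V'/\!/G$ is an isomorphism.

**(vi)** The natural map $V'/\!/G\to V/\!/G$ is bijective on $k$-points.

We also obtain the following statement, which is Conjecture 1.2(i) of [ST].

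**Addendum.** *The map in (vi) is a finite universal homeomorphism.*

### Previous work

Chevalley restriction for $\mathfrak g$, when no $d\alpha$ vanishes, is due to Springer and Steinberg [SS, II.3.17′], with a remark of Jantzen [Ja, p. 83]. Chaput and Romagny [CR] and Bouthier and Česnavičius [BČ, §4] extended it to general bases.

Kac and Weisfeiler [KW, Theorem 4] treated $\mathfrak g^*$ for almost simple groups, excluding $\mathrm{SO}_{2n+1}$ in characteristic $2$. Shi [Sh] recently determined when Chevalley restriction holds for $\mathfrak g^*$ over any ring. These restriction theorems give (v) when $V'=V$.

The only proof of the whole theorem that I know is the one in [ST]. It has three layers.

1. It uses Haboush's and Nagata's theorems to control closed orbits, together with results from [Spi].
2. When $V'=V$, it appeals to the proofs in [SS] and [KW]. The latter has to be extended to reductive groups and stripped of some false statements.
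3. It gives a separate invariant-theoretic argument for $\mathfrak{sp}_{2n}$ and $\mathfrak{so}_{2n+1}^*$ in characteristic $2$. One version determines the generic stabilizer and its normalizer. The other uses explicit invariants and a bilinear form constructed over $\mathbb Z$.

### What is new

We replace all three layers by one construction. Let $V_{\ge0}$ be the sum of $V_0$ and the positive weight spaces, and let $v_0$ denote the $V_0$-component of $v$. We extend $f\in k[V_0]^W$ to all of $V$ by the rule
$$gv\longmapsto f(v_0)\qquad(g\in G,\ v\in V_{\ge0}).$$

The Bruhat decomposition shows in one line that this rule is consistent at *every* point. So we never need the generic stabilizer, which is what changes in the exceptional cases.

The extension need not be a polynomial, but a Frobenius power of it is. This supplies enough invariants to replace Haboush's theorem. On $V'$, a tangent space computation shows that no power is needed.

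The symplectic and orthogonal groups enter only in §4, in the linear algebra that the statement of (iv) calls for.

Several individual tools are known.

- Lemma 1(b) for $\mathfrak g$ is Grothendieck's covering theorem [Bo, 14.25]. The same proof for $\mathfrak g^*$ appears in [Sh, §3], where it is credited to Polo and Tilouine.
- Lemma 2 is the usual induction on heights; compare [KW, §3].
- Lemma 3 is standard; compare [Bo, AG.18] and [SS]. The Grothendieck–Springer map is used to prove restriction theorems in [BČ] and [Sh], in cases where it is separable.
- The computations in §4 follow [CR, §1] and [ST, §§4, 6, 7].

All of these are proved below.

## 2. Conventions

Let $p$ be the characteristic of $k$ if this is positive, and let $p=1$ otherwise.

We use the basic structure theory of reductive groups and three textbook facts about a morphism $\pi:X\to Y$ of irreducible varieties.

- **(A)** If $\pi$ is dominant, every nonempty fibre has dimension at least $\dim X-\dim Y$ [Hu, §4.1].
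- **(B)** If $\pi$ is dominant and injective, then $k(X)$ is a finite, purely inseparable extension of $k(Y)$ [Hu, §4.6].
- **(C)** If $X$ and $Y$ are smooth and $d\pi$ is surjective at some point, then $\pi$ is dominant and separable [Spr, Theorem 4.3.6].

### Weights

Fix a Borel subgroup $B=TU$, and put $V_{\ge0}=V_0\oplus\bigoplus_{\alpha>0}V_\alpha$. Let $u_\alpha:\mathbb G_a\to G$ be the root subgroups. Normalize their tangent vectors $e_\alpha$ so that $[e_\alpha,e_{-\alpha}]=h_\alpha$.

For $v$ of weight $\mu$, the coefficient of $t^i$ in $u_\alpha(t)v$ has weight $\mu+i\alpha$. Hence $u-1$ strictly raises heights of weights for every $u\in U$. In particular, $V_{\ge0}$ is $B$-stable, and
$$(bv)_0=v_0\qquad(b\in B,\ v\in V_{\ge0}).\tag{1}$$

If $\lambda$ is a cocharacter of $T$ that is positive on the positive roots, then
$$v_0=\lim_{t\to0}\lambda(t)v\in\overline{Gv}\qquad(v\in V_{\ge0}).\tag{2}$$

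Finally, there is a basis vector $z_\alpha$ of $V_\alpha$ such that
$$e_\alpha\cdot s=\ell_\alpha(s)z_\alpha,\qquad u_\alpha(t)s=s+t\,\ell_\alpha(s)z_\alpha\qquad(s\in V_0).\tag{3}$$
The first formula holds because $[e_\alpha,s]=-d\alpha(s)e_\alpha$ in $\mathfrak g$, and $(e_\alpha\cdot s)(e_{-\alpha})=-s(h_\alpha)$ in $\mathfrak g^*$. The second follows because $i\alpha$ is not a weight for $i\ge2$.

### Jordan decompositions

Call $(s,n)$ a *standard pair* if
$$s\in V_0,\qquad n\in\bigoplus_{\alpha>0,\ \ell_\alpha(s)=0}V_\alpha .$$

In $\mathfrak g^*$, the *semisimple* elements are by definition those of $GV_0$. A *Jordan decomposition* is an expression $v=gs+gn$ with $g\in G$ and $(s,n)$ standard. Its *semisimple part* is $gs$.

This is the definition of [KW, §3] and [ST, Remark 2.1]. Indeed, by (3) the centralizer of $s$ has Lie algebra $\mathfrak t\oplus\bigoplus_{\ell_\alpha(s)=0}\mathfrak g_\alpha$. So the condition on $n$ says exactly that $n$ vanishes on $\operatorname{Lie}B$ and on the $T$-stable complement of that Lie algebra.

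In $\mathfrak g$ we use the usual Jordan decomposition, which is unique [Bo, 4.4]. We will see after Lemma 2 that it has the same description.

## 3. The proof

**Lemma 1.**

(a) *If $v$ and $gv$ both lie in $V_{\ge0}$, where $g\in G$, then $(gv)_0\in Wv_0$.*

(b) *$GV_{\ge0}=V$.*

*Proof.* (a) By the Bruhat decomposition, $g=b\dot wu$ with $b\in B$, $u\in U$, and $\dot w\in N_G(T)$ representing some $w\in W$. Then
$$\dot w(uv)=b^{-1}(gv)\in V_{\ge0}.\tag{4}$$
Taking $V_0$-components and using (1) gives $wv_0=(gv)_0$.

(b) Let $z$ be the sum of the $z_\alpha$ over the simple roots. Suppose that $gz\in V_{\ge0}$, and apply (4) with $v=z$. The vector $uz$ still has a nonzero component in $V_\alpha$ for each simple $\alpha$. So $w$ sends all simple roots to positive roots. Thus $w=1$ and $g\in B$.

The fibre over $z$ of the action map $G\times V_{\ge0}\to V$ therefore has dimension $\dim B=\dim V_{\ge0}$. The image of this map is closed, because $V_{\ge0}$ is $B$-stable and $G/B$ is complete. By (A), the image has dimension at least $\dim G=\dim V$, so it is $V$. ∎

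**Lemma 2.** *Every element of $V$ is conjugate to $s+n$ for some standard pair $(s,n)$.*

*Proof.* By Lemma 1(b), we may start with $v\in V_{\ge0}$. Put $s=v_0$. For $\alpha>0$, formula (3) gives
$$u_\alpha(t)v=v+t\,\ell_\alpha(s)z_\alpha+(\text{terms of height greater than that of }\alpha).$$
If $\ell_\alpha(s)\ne0$, a suitable $t$ removes the $V_\alpha$-component of $v$. It changes no other component of the same or smaller height. Do this for all such $\alpha$, in order of increasing height. ∎

If $V=\mathfrak g$ and $(s,n)$ is standard, then $s\in\mathfrak t$ is semisimple, $n\in\operatorname{Lie}U$ is nilpotent, and $[s,n]=0$. Lemma 2 and uniqueness therefore show that the description in §2 applies to $\mathfrak g$ too. Thus, in both cases, the Jordan decompositions are the translates of standard pairs, and the semisimple elements form the constructible set $GV_0$.

**Lemma 3.** *Let $\pi:X\to Y$ be a surjective morphism from an irreducible affine variety to a vector space. Let $F\in k[X]$ be constant on the fibres of $\pi$. Then $F^q\in\pi^*k[Y]$ for some power $q$ of $p$. If $\pi$ is separable, we may take $q=1$.*

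*Proof.* The image of $(\pi,F):X\to Y\times\mathbb A^1$ contains a dense open subset $\Gamma$ of its closure. The projection $\Gamma\to Y$ is dominant and injective, and $k(\Gamma)=k(Y)(F)$. By (B), $F^q\in k(Y)$ for some power $q$ of $p$. If $k(X)/k(Y)$ is separable, this forces $F\in k(Y)$, and we take $q=1$.

Write $F^q=a/c$ with $a,c\in k[Y]$ coprime. Since $\pi^*a=F^q\,\pi^*c$ and $\pi$ is surjective, $a$ vanishes wherever $c$ does. By the Nullstellensatz, every irreducible factor of $c$ divides $a$. Hence $c$ is constant. ∎

**Proposition 4.** *Let $Y\subset V$ be a $G$-stable subspace containing $V_0$.*

(a) *Restriction $k[Y]^G\to k[V_0]^W$ is injective. For each $f\in k[V_0]^W$, its image contains $f^q$ for some power $q$ of $p$.*

(b) *If $Y=V'$, then $GV_0$ is dense in $Y$, and restriction is an isomorphism.*

*Proof.* (a) The action map $\pi:G\times(Y\cap V_{\ge0})\to Y$ is surjective by Lemma 1(b). By (2), an invariant takes the same value at $\pi(g,v)$ as at $v_0$. So restriction is injective.

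Given $f\in k[V_0]^W$, put $F(g,v)=f(v_0)$. By Lemma 1(a), $F$ is constant on the fibres of $\pi$. Lemma 3 gives $\tilde f\in k[Y]$ with
$$\tilde f(gv)=f(v_0)^q\qquad(g\in G,\ v\in Y\cap V_{\ge0}).$$
This formula shows that $\tilde f$ is $G$-invariant and restricts to $f^q$.

(b) Choose $s\in V_0$ outside the kernels of the nonzero $\ell_\alpha$. The differential of $\pi|_{G\times V_0}$ at $(1,s)$ is $(x,s')\mapsto x\cdot s+s'$. By (3), its image is $V'$. Hence $GV_0$ is dense in $V'$, by (C).

The differential of $\pi$ itself is then also surjective at $(1,s)$. So $\pi$ is separable, and we may take $q=1$ above. ∎

### Proof of the Theorem and the Addendum

**(ii).** Existence follows from Lemma 2. An example of non-uniqueness is given at the end of §4.

**(iii).** Let $v\in V_{\ge0}$. We claim that $Gv_0$ is the unique closed orbit in $\overline{Gv}$.

Closed orbits in $\overline{Gv}$ exist, since any orbit of minimal dimension there is closed. Let $C$ be one. By Lemma 1(b) and (2), $C$ contains a point $s\in V_0$. Both $s$ and $v_0$ lie in $\overline{Gv}$, so every element of $k[V]^G$ takes the same value at them.

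By Proposition 4(a) with $Y=V$, every $f\in k[V_0]^W$ satisfies $f(s)^q=f(v_0)^q$ for some power $q$ of $p$. Hence $f(s)=f(v_0)$. The invariants of a finite group separate its orbits, so $s\in Wv_0$. Thus $C=Gv_0$, proving the claim.

Every orbit meets $V_{\ge0}$. Every Jordan decomposition is a translate of a standard one $v=s+n$, for which $v_0=s$. So the claim gives (iii).

**(i).** By the claim, every closed orbit meets $V_0$. Taking $v=v_0$ in the claim shows that every orbit meeting $V_0$ is closed.

**(iv) and (v).** Lemma 5 below, which is independent of this section, shows that $V'$ is $G$-stable and has the stated form. Apply Proposition 4(b).

**(vi) and the Addendum.** Put $R=k[V]^G$ and $A=k[V']^G\cong k[V_0]^W$. By Proposition 4(a), the map $R\to A$ is injective, and each $f\in A$ satisfies $f^q\in R$ for some power $q$ of $p$. Since $W$ is finite, $A$ is a finitely generated $k$-algebra. It is therefore finite over $R$.

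Let $K$ be an algebraically closed extension of $k$. Every $k$-homomorphism $R\to K$ extends to $A$, by integrality. The extension is unique, because $q$-th roots in $K$ are unique. Taking $K=k$ gives (vi).

Letting $K$ vary shows that the finite morphism $\operatorname{Spec}A\to\operatorname{Spec}R$ is surjective and universally injective. It is therefore a universal homeomorphism. ∎

## 4. The subspace $V'$

**Lemma 5.** *The subspace $V'$ is $G$-stable, and it has the explicit form stated in (iv).*

*Proof.* Since $d\alpha(h_\alpha)=2$, we have $V'=V$ unless $\operatorname{char}k=2$. Assume that $\operatorname{char}k=2$.

Let $\Lambda$ and $\Lambda^\vee$ be the character and cocharacter lattices of $T$. The condition $\ell_\alpha=0$ means that $\alpha\in2\Lambda$ if $V=\mathfrak g$, and that $\alpha^\vee\in2\Lambda^\vee$ if $V=\mathfrak g^*$. We count the roots of $\mathrm{Sp}_2$ as long and those of $\mathrm{SO}_3$ as short.

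*The roots with $\ell_\alpha=0$.* Suppose that $\alpha\in2\Lambda$, and choose a base of $\Phi$ containing $\alpha$. Every $\langle\alpha,\beta^\vee\rangle$ is even, so any neighbour $\beta$ of $\alpha$ in the Dynkin diagram has $\langle\alpha,\beta^\vee\rangle=-2$. Hence $\alpha$ is a long root in a component $\{\pm\epsilon_i\pm\epsilon_j,\ \pm2\epsilon_i\}$ of type $C_n$, with $n\ge1$.

The roots $2\epsilon_i$ are $W$-conjugate to $\alpha$, so $\epsilon_i\in\Lambda$. Since $\langle\epsilon_i,(2\epsilon_j)^\vee\rangle=\delta_{ij}$, we have
$$\Lambda=\Big(\bigoplus_i\mathbb Z\epsilon_i\Big)\oplus\bigcap_j\ker\,(2\epsilon_j)^\vee .$$
The roots of the other components lie in the second summand, and their coroots kill the first. So this is a decomposition of root data, and $\alpha$ is a long root of a direct factor $\mathrm{Sp}_{2n}$ of $G$. Conversely, the long roots of such a factor lie in $2\Lambda$.

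Exchanging roots and coroots, we see that $\alpha^\vee\in2\Lambda^\vee$ exactly when $\alpha$ is a short root of a direct factor $\mathrm{SO}_{2n+1}$.

The formation of $V'$ commutes with direct products, and $V'=V$ if there is no factor of the relevant kind. Two cases remain.

*The case $V=\mathfrak{sp}_{2n}$.* Let $G=\mathrm{Sp}(E,\omega)$. The map $x\mapsto\omega(x\,\cdot,\cdot)$ identifies the $G$-module $\mathfrak g$ with the symmetric bilinear forms on $E$. The alternating forms give a submodule
$$\mathfrak a=\{x\in\mathfrak{gl}(E):\omega(xy,y)=0\text{ for all }y\in E\}\cong\big(\textstyle\bigwedge^2E\big)^* .$$
Its weights are $0$, with multiplicity $n$, and the short roots. Hence $\mathfrak a=V'$.

Let $Q$ be any quadratic form with polar form $\omega$. If $\delta^2=0$, then $Q(y+\delta xy)=Q(y)+\delta\,\omega(xy,y)$. So $\mathfrak a=\mathfrak{so}(E,Q)$ for every such $Q$. This is the canonical $\mathfrak{so}_{2n}$.

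*The case $V=\mathfrak{so}_{2n+1}^*$.* Let $G=\mathrm{SO}(\tilde E,Q)$. The radical $L$ of the polar form is the zero weight line of $\tilde E$. The quotient $E=\tilde E/L$ inherits a symplectic form $\omega$. The action of $G$ on $E$ gives a map of $G$-modules $\varphi:\mathfrak g\to\mathfrak{sp}(E,\omega)$.

The map $\varphi$ kills the short root spaces, because their weights $\pm\epsilon_i$ do not occur in $\mathfrak{sp}(E,\omega)$. Identify $E$ with the sum of the nonzero weight spaces of $\tilde E$. Then $\mathfrak t$ and the long root spaces span the Lie algebra of the subgroup $\mathrm{SO}(E,Q|_E)$, which $\varphi$ maps isomorphically onto $\mathfrak a$.

Thus $\varphi:\mathfrak g\to\mathfrak a$ is a surjection of $G$-modules whose kernel is the sum of the short root spaces. Its transpose identifies $\mathfrak a^*=\mathfrak{so}_{2n}^*$ with the annihilator of that kernel, which is $V'$. ∎

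**Non-uniqueness in (ii).** Here is the example of [ST, §7], written in terms of polynomials. Let $G=\mathrm{Sp}_4$ in characteristic $2$. Take a symplectic basis $x_1,x_2,y_1,y_2$ of $E$, where $x_i$ has weight $\epsilon_i$ and $y_i$ has weight $-\epsilon_i$. Since $\mathfrak g$ is the space of symmetric bilinear forms, $\mathfrak g^*=\operatorname{Sym}^2E$. Put
$$s=x_1y_1+x_2y_2,\qquad n=x_1x_2 .$$

The root subgroup of $\epsilon_1+\epsilon_2$ acts by $y_1\mapsto y_1+tx_2$ and $y_2\mapsto y_2+tx_1$, so it fixes $s$. By (3), the pair $(s,n)$ is standard for the usual positive roots.

Let $g$ be the symplectic map that fixes $x_1$ and $y_2$ and sends
$$x_2\mapsto x_2+x_1,\qquad y_1\mapsto y_1+y_2+x_1 .$$
Then $gs=s+x_1^2$ and $gn=n+x_1^2$. So $s+n=gs+gn$ gives two different Jordan decompositions of one element.
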